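# Four conjugates of $\mathrm{SL}_n$: the sharp constant in Nikolov's product decomposition in large rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolov proved that a classical quasisimple group is a product of 200 conjugates of a Levi subgroup $\mathrm{SL}_n$. We show that for finite groups of large rank the optimal constant is 4. Four random conjugates almost always suffice, uniformly in the field. Three conjugates never suffice for $\mathrm{P\Omega}^-_{2n+2}(q)$, or for $\mathrm{PSp}_{2n}(q)$ with $q$ odd. Over arbitrary fields and in all ranks we reduce 200 to 10. For type $D_n$ with $n\not\equiv2\pmod 4$ the exact number is 3.

## 1. Introduction

### Setting

Let $k$ be a field, and let $V=(E\oplus F)\perp V_0$ be a symplectic, unitary or orthogonal space over $k$. Here $E=\langle e_1,\dots,e_n\rangle$ and $F=\langle f_1,\dots,f_n\rangle$ are totally singular, $(e_i,f_j)=\delta_{ij}$, and $V_0$ is anisotropic. Let $G$ be one of the following simply connected groups.

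| Type | $G$ | $\dim V_0$ | Range |
|---|---|---|---|
| $C_n$ | $\mathrm{Sp}(V)$ | 0 | $n\ge2$ |
| ${}^2A_{2n-1}$ | $\mathrm{SU}(V)$ | 0 | $n\ge2$ |
| ${}^2A_{2n}$ | $\mathrm{SU}(V)$ | 1 | $n\ge2$ |
| $D_n$ | $\mathrm{Spin}(V)$ | 0 | $n\ge4$ |
| $B_n$ | $\mathrm{Spin}(V)$ | 1 | $n\ge2$ |
| ${}^2D_{n+1}$ | $\mathrm{Spin}(V)$ | 2 | $n\ge3$ |

As in [N], type $C_n$ in characteristic 2 is identified with $B_n$. In this one case we assume that $k$ is perfect.

For $m\le n$ let $H_m\cong\mathrm{SL}_m(k)$ be generated by the root subgroups $X_{\varepsilon_i-\varepsilon_j}$ with $i,j\le m$, and put $H=H_n$. The quasisimple groups in Nikolov's theorem are the central quotients of the groups $G$, and his subgroup $S_1$ is the image of $H$.

For $J\le G$, let $\gamma(G,J)$ be the least number of conjugates of $J$ whose product is $G$. Upper bounds for $\gamma$ pass to quotients.

### Previous results

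Nikolov [N] proved $\gamma(G,H)\le200$. His proof gives $13\cdot14=182$: the group is a product of 13 maximal unipotent subgroups, and each lies in a product of 14 conjugates of $H$. For split groups and for finite groups, 13 has since been reduced to 4 [VSS, GLMS], and substituting this gives 56.

For type $D_n$, Sinchuk and Smolensky [SS] obtained a product of 9 subgroups of type $A_{n-1}$, even over rings of stable rank at most 2. The proof of the Liebeck–Nikolov–Shalev conjecture [GLPS, Li] covers arbitrary subsets of finite simple groups, with an unspecified constant. These are the best bounds I know of. The constant 200 is still the one used in recent work [LuS].

### New results

**Theorem 1.** *There is an absolute constant $\eta>0$ such that for every $0<\epsilon<1$ there is $n_0(\epsilon)$ with the following property. Let $k$ be any finite field, $n\ge n_0(\epsilon)$, and $(1-\eta)n\le m\le n$. Let $J_1,\dots,J_4$ be independent, uniformly random conjugates of $H_m$. Then with probability at least $1-\epsilon$,*
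$$G=J_1J_2J_3J_4,$$
*and the number of factorizations of every $g\in G$ lies between $(1-\epsilon)|H_m|^4/|G|$ and $(1+\epsilon)|H_m|^4/|G|$.*

In particular $\gamma(G,H)\le4$ for all finite $G$ whose rank exceeds an absolute constant. The next theorem shows that this is best possible.

**Theorem 2.** *None of the following groups is a product of three conjugates of the image of $H$:*

* *(a) $\mathrm{P\Omega}^-_{2n+2}(q)$;*
* *(b) $\mathrm{PSp}_{2n}(q)$, if $q$ or $n$ is odd;*
* *(c) $\mathrm{SU}_{2n+1}(q)$, and also $\mathrm{PSU}_{2n+1}(q)$ if $q+1\nmid 2n+1$.*

The third theorem holds for infinite fields and small ranks as well, and its proof is constructive.

**Theorem 3.** *For every $G$ as above, $\gamma(G,H)\le10$. More precisely:*

| Type | Bound for $\gamma(G,H)$ | Improvement |
|---|---|---|
| $D_n$ | 4 | exactly 3 if $n\not\equiv2\pmod4$ |
| $B_n$ | 7 | 5 if $n\ge3$ and $\operatorname{char}k\ne2$ |
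| ${}^2D_{n+1}$ | 9 | 7 if $\operatorname{char}k\ne2$ |
| $C_n$ | 8 | |
| ${}^2A_{2n-1}$ | 8 | 5 if $n$ is even |
| ${}^2A_{2n}$ | 10 | 7 if $n\ge4$ is even |

With $m=n-1$, Theorem 1 also replaces the bound 1000 in the last corollary of [N] (arXiv version) by 4, for finite groups of large rank.

Some restriction on the rank is necessary in Theorem 1, because
$$|\mathrm{SL}_2(4)|^4=12\,960\,000<13\,685\,760=|\mathrm{SU}_5(2)|.$$
The best constant valid in all ranks therefore lies between 5 and 10. We do not determine it, and we do not compute $\eta$ or $n_0$.

## 2. Preliminaries

The following facts are elementary; compare [CGLMS].

**Lemma 2.1.** *Let $J$ be a proper subgroup of a group $G$.*

1. *$\gamma(G,J)\le t$ if and only if $G=g_0Jg_1J\cdots Jg_t$ for some $g_i\in G$.*
2. *$\gamma(G,J)\ge3$.*
3. *If $\gamma(G,J)=3$ and $g\in N_G(J)$, then $gJ$ meets a conjugate of $J$.*

*Proof.* For (1), move all the $g_i$ to one end and cancel. We may also take $g_0=g_t=1$.

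If $G=JxJ$, then $1\in JxJ$, so $x\in J$ and $G=J$. This proves (2).

If $G=JxJyJ$, then writing $1$ in this form gives $y\in Jx^{-1}J$. Hence $G=J(xJx^{-1})J$, so every double coset of $J$ meets $xJx^{-1}$. For $g\in N_G(J)$ we have $JgJ=gJ$. ∎

An *opposite pair* is a pair $(W,W')$ of totally singular $n$-dimensional subspaces that the form puts in perfect duality. It determines a subgroup $\mathrm{SL}(W,W')=\mathrm{SL}(W',W)$ of $G$, just as $(E,F)$ determines $H$.

Outside type $D_n$, the group $G$ is transitive on opposite pairs, so these subgroups are conjugate to $H$. In type $D_n$ there are two families of maximal totally singular subspaces. Two such subspaces are in the same family exactly when their intersection has even codimension in each. In this type $\mathrm{SL}(W,W')$ is conjugate to $H$ if $W$ or $W'$ is in the family of $E$.

A decomposition $E=A\oplus B$ gives the opposite pair
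$$W=A\oplus(F\cap A^\perp),\qquad W'=B\oplus(F\cap B^\perp).\tag{2.1}$$
We write $K(A,B)=\mathrm{SL}(W,W')$.

We also need the orbits of $H$ on vectors $e+f$ with $e\in E$ and $f\in F$. For each $\alpha\neq0$, those with $(e,f)=\alpha$ form one orbit. If $n\ge3$, those with $(e,f)=0$ form four orbits, represented by $0,\ e_2,\ f_3,\ e_2+f_3$.

## 3. Four random conjugates

We use two published results.

**Theorem A** (Guralnick–Larsen–Tiep [GLT, Theorem 1.3]). *For every $\varepsilon>0$ there is $\delta>0$ such that the following holds. If $G$ is a finite classical or spin group and $|C_G(g)|\le|G|^\delta$, then $|\chi(g)|\le\chi(1)^\varepsilon$ for all $\chi\in\operatorname{Irr}(G)$.*

**Theorem B** (Liebeck–Shalev [LS, Theorem 1.2]). *Fix $s>0$. There is $r(s)$ such that, for finite quasisimple groups $G$ of Lie type and rank at least $r(s)$, we have $\sum_{\chi\in\operatorname{Irr}(G)}\chi(1)^{-s}\to1$ as $|G|\to\infty$.*

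For $J\le G$ put
$$\mu_\chi=\frac1{|J|}\sum_{h\in J}\chi(h).$$
This is the dimension of the $J$-fixed space in the representation with character $\chi$. We first reduce Theorem 1 to a bound on these dimensions. Averaging over random conjugates is also used in [GLPS], and products of random Sylow subgroups are studied in [Sk].

**Lemma 3.1.** *Let $J_1,\dots,J_4$ be independent uniform conjugates of a subgroup $J$ of a finite group $G$. Given the $J_i$, let $\nu$ be the distribution of $h_1h_2h_3h_4$, where the $h_i\in J_i$ are independent and uniform. Then*
$$\mathbb E\max_{g\in G}\bigl||G|\nu(g)-1\bigr|\le\sum_{\chi\ne1}\frac{\mu_\chi^{5/2}}{\chi(1)^{1/2}}.$$

*Proof.* Let $\rho$ be an irreducible unitary representation with character $\chi$, and put $d=\chi(1)$ and $\mu=\mu_\chi$. The average $P_i$ of $\rho$ over $J_i$ is an orthogonal projection of rank $\mu$. Put $T_\rho=P_1P_2P_3P_4$. Fourier inversion gives
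$$|G|\nu(g)-1=\sum_{\rho\ne1}d\,\operatorname{tr}\bigl(T_\rho\,\rho(g)^{-1}\bigr).$$

By Schur's lemma, $\mathbb EP_i=(\mu/d)I$. Averaging successively over $P_4$, $P_3$ and $P_2$ gives
$$\mathbb E\|T_\rho\|_{HS}^2=\mathbb E\operatorname{tr}(P_1P_2P_3P_4P_3P_2P_1)=\mu(\mu/d)^3.$$
Since $T_\rho$ has rank at most $\mu$, we have $|\operatorname{tr}(T_\rho\rho(g)^{-1})|\le\mu^{1/2}\|T_\rho\|_{HS}$ for every $g$. By Cauchy–Schwarz, $\rho$ contributes at most $d\cdot\mu^{1/2}\cdot\mu^2d^{-3/2}$ to the expected maximum. ∎

For the rest of this section $k$ is finite, $Q=|k|$ and $N=\dim V$. In characteristic 2 we regard $B_n$ as $C_n$; the identification preserves each $H_m$. Thus $(\ ,\ )$ is nondegenerate, and the kernel of $G\to\mathrm{GL}(V)$ has order at most 2. We write $\operatorname{End}_g$ for the algebra of endomorphisms commuting with $g$.

**Lemma 3.2.** *For $g\in G$ we have $|C_G(g)|\le2\,Q^{(\dim\operatorname{End}_g(V)+N)/2}$.*

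*Proof.* Take the rational canonical form $V=\bigoplus_i k[g]v_i$, with summands of dimensions $d_1\ge d_2\ge\cdots$. Frobenius's formula gives $\dim\operatorname{End}_g(V)=\sum_i(2i-1)d_i$.

An isometry $z$ commuting with $g$ is determined by the vectors $zv_i$. Once $zv_1,\dots,zv_{i-1}$ are chosen, $z$ is known on $Y=\bigoplus_{j<i}k[g]v_j$. The equations $(zv_i,zy)=(v_i,y)$ for $y\in Y$ then confine $zv_i$ to a coset of $(zY)^\perp$, which has dimension $\sum_{j\ge i}d_j$. So there are at most $Q^{\sum_j jd_j}$ such isometries. Finally, $2\sum_j jd_j=\dim\operatorname{End}_g(V)+N$. ∎

**Lemma 3.3.** *Put $c=N-2m$. Then*
$$\Delta:=\frac1{|H_m|}\sum_{h\in H_m}|C_G(h)|^{1/2}\le Q^{(c+3)N/2}.$$

*Proof.* As an $H_m$-module, $V=X\oplus X'\oplus T$. Here $X$ is the natural module, $X'$ is its dual (its conjugate dual in the unitary case), and $T$ is trivial of dimension $c$. Put
$$a(h)=\dim\operatorname{End}_h(X)=\dim\operatorname{End}_h(X')\le m^2.$$

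For any $\langle h\rangle$-module $Y$ we have $\dim\operatorname{End}_h(Y)=\sum_{\lambda,j}b_{\lambda,j}(Y)^2$, where $b_{\lambda,j}$ counts the Jordan blocks of size at least $j$ with eigenvalue $\lambda$ over the algebraic closure. The numbers $b_{\lambda,j}$ add under direct sums. The Euclidean triangle inequality therefore gives
$$\dim\operatorname{End}_h(V)\le\bigl(2\sqrt{a(h)}+c\bigr)^2\le4a(h)+2cN.$$
By Lemma 3.2, $|C_G(h)|\le Q^{2a(h)+(c+1)N}$.

The number $Q^{a(h)}$ counts the matrices in $M_m(k)$ fixed under conjugation by $h$. By the orbit-counting lemma, its average over $H_m$ is the number of $\mathrm{SL}_m(k)$-orbits on $M_m(k)$.

There are $Q^m$ characteristic polynomials. Each belongs to at most $2^{m-1}$ similarity classes, since a positive integer $t$ has at most $2^{t-1}$ partitions. Each class splits into fewer than $Q$ orbits. The average of $Q^{a(h)}$ is thus at most $Q^{2m}\le Q^N$, and the lemma follows. ∎

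**Proposition 3.4.** *There are absolute constants $\eta>0$ and $n_1$ such that, if $n\ge n_1$, $(1-\eta)n\le m\le n$ and $J=H_m$, then*
$$\mu_\chi\le2\chi(1)^{1/10}\qquad\text{for all }\chi\in\operatorname{Irr}(G).$$

*Proof.* Take $\delta\le1$ from Theorem A with $\varepsilon=1/10$, and put $\eta=\delta/200$. Since $c\le2\eta n+2$ and $N\le3n$, Lemma 3.3 gives, for $n$ larger than an absolute constant,
$$\Delta\le Q^{3\eta n^2+8n}\le Q^{\delta n^2/44}.$$
The root subgroups for the positive roots $\varepsilon_i\pm\varepsilon_j$ show that $|G|\ge Q^{n(n-1)}\ge Q^{n^2/2}$. Hence $\Delta^{11}\le|G|^{\delta/2}$.

Column orthogonality gives $|\chi(h)|\le|C_G(h)|^{1/2}$, so $\mu_\chi\le\Delta$. This settles the case $\chi(1)\ge\Delta^{10}$.

Suppose $\chi(1)<\Delta^{10}$. By Markov's inequality, the proportion of $h\in J$ with $|C_G(h)|>|G|^\delta$ is at most $\Delta|G|^{-\delta/2}$. Use $|\chi(h)|\le\chi(1)$ for these elements and Theorem A for the others. This gives
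$$\mu_\chi\le\chi(1)^{1/10}+\Delta^{11}|G|^{-\delta/2}\le\chi(1)^{1/10}+1.\qquad∎$$

*Proof of Theorem 1.* By Lemma 3.1 and Proposition 3.4,
$$\mathbb E\max_g\bigl||G|\nu(g)-1\bigr|\le2^{5/2}\sum_{\chi\ne1}\chi(1)^{-1/4}.$$
By Theorem B, the right side is at most $\epsilon^2$ for all large $n$, independently of $k$. By Markov's inequality, the maximum is at most $\epsilon$ with probability at least $1-\epsilon$. The number of factorizations of $g$ is $|H_m|^4\nu(g)$, so the theorem follows. ∎

## 4. Three conjugates do not suffice

*Proof of Theorem 2.* Write the group as $G/Z$ with $Z$ central, and apply Lemma 2.1(3) to $J=ZH$. It suffices to find $g\in N_G(H)$ such that no element of $gH$ is conjugate into $ZH$.

For a monic polynomial $p$ with $p(0)\ne0$, let $p^*$ be its monic reciprocal polynomial, with conjugated coefficients in the unitary case. An element conjugate into $ZH$ stabilizes an opposite pair $(W,W')$. Its characteristic polynomial on $V$ has the form
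$$r\,r^*\,(x-\zeta)^{\dim V_0},\tag{4.1}$$
where $\zeta$ is the scalar by which some element of $Z$ acts, and $r$ is the characteristic polynomial on $W$. Its determinant on $W$ is $\zeta^n$.

**(a)** Let $\rho$ be a rotation of $V_0$ of order $q+1$. Its characteristic polynomial $s$ is an irreducible quadratic with $s=s^*$. Choose $l\in\mathrm{GL}(E)$ whose determinant represents the spinor norm of $\rho$. The isometry acting as $l$ on $E$, dually on $F$, and as $\rho$ on $V_0$ lifts to some $g\in N_G(H)$.

Every element of $gH$ has characteristic polynomial $pp^*s$, in which $s$ has odd multiplicity. In (4.1) its multiplicity is even.

**(b)** First suppose that $q$ is odd and $(-1)^n$ is a square in $k$. Let $g$ stabilize $E$ and $F$, with nonsquare determinant on $E$. An element of $gH$ has characteristic polynomial $pp^*$, where the product of the roots of $p$ is a nonsquare.

If $pp^*=rr^*$, then $r$ arises from $p$ by replacing some irreducible factors by their reciprocals. Each replacement multiplies the product of the roots by a square in $k$. But in (4.1) the product of the roots of $r$ is $(\pm1)^n$, a square. This is a contradiction.

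In the remaining cases $n$ is odd, and either $q$ is even or $x^2+1$ is irreducible over $k$. Let $g$ interchange $E$ and $F$. Every $w\in gH$ does the same, so $\beta(x,y)=(x,wy)$ is a nondegenerate bilinear form on $E$. We have $\beta(y,x)=-\beta(w^2x,y)$, and therefore
$$\beta\bigl((1+w^2)x,y\bigr)=\beta(x,y)-\beta(y,x).$$
The right side is an alternating form, so it has even rank. Hence $d=\dim\bigl(E\cap\ker(1+w^2)\bigr)$ is odd. Suppose that $w$ stabilizes an opposite pair $(W,W')$.

* If $q$ is even, the fixed space of $w$ is $\{x+wx:x\in E,\ w^2x=x\}$, of odd dimension $d$. But the fixed spaces on the dual modules $W$ and $W'$ have equal dimension, a contradiction.
* If $x^2+1$ is irreducible, then $\ker(1+w^2)$ has dimension $2d$ on $V$. By duality it has dimension $d$ on $W$. But this kernel is a vector space over $k[x]/(x^2+1)$, so $d$ is even, a contradiction.

**(c)** By hypothesis there is $\lambda\in\mathbb F_{q^2}$ with $\lambda\bar\lambda=1$ and $\lambda I\notin Z$. By Hilbert's Theorem 90, some $g\in G$ stabilizes $E$ and $F$ and acts as $\lambda$ on $V_0$. Every element of $gH$ has characteristic polynomial $pp^*(x-\lambda)$, in which the root $\lambda$ has odd multiplicity. In (4.1) its multiplicity is even. ∎

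## 5. Split orthogonal groups

From now on $k$ is arbitrary. In this section $V=E\oplus F$ carries a quadratic form $\varphi$, and we allow any $n\ge2$. We use the familiar algebra of two projections (compare Halmos [Ha]) in a way that is valid in every characteristic.

**Proposition 5.1.** *Let $(E',F')$ be an opposite pair with $E'$ in the family of $E$. Let $p$ be the projection onto $E$ along $F$, and $p'$ the projection onto $E'$ along $F'$. There is an opposite pair $(W,W')$ such that $W$ and $W'$ are invariant under both $p$ and $p'$, and*
$$\dim(W\cap E)=\dim(W\cap E')=\lceil n/2\rceil.$$

*Proof.* Call a subspace a *submodule* if it is invariant under $p$ and $p'$. Call a vector *homogeneous* if it lies in $E\cup F$. The adjoints of $p$ and $p'$ are $1-p$ and $1-p'$, so the orthogonal complement of a submodule is a submodule.

Put
$$d=p-p',\qquad z=d^2,\qquad c=pp'-p'p.$$
Then $z$ is self-adjoint, while $c$ and $d$ are skew-adjoint. Also $(dv,v)=\varphi(v)-\varphi(v)=0$ for all $v$. Direct multiplication shows that $z$ commutes with $p$ and $p'$, and that
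$$cp=(1-p)c,\qquad cp'=(1-p')c,\qquad c^2=z^2-z,\qquad d=(2p-1)(z-c).\tag{5.1}$$
Let $R=k[z,c]$, a commutative algebra.

*Step 1: for homogeneous $v$, the space $Rv$ is a totally singular submodule.*

We have $Rv=k[z]v\oplus k[z]cv$, with one summand in $E$ and the other in $F$. So $Rv$ is invariant under $p$, and by the last identity in (5.1) also under $p'$.

It remains to show that the two summands are orthogonal, that is, $(z^jcv,v)=0$ for all $j\ge0$. We have $c=z-(2p-1)d$ and $(z^{j+1}v,v)=0$. Moreover $2p-1$ is skew-adjoint and sends $v$ to $\pm v$. Hence
$$(z^jcv,v)=\pm(d^{2j+1}v,v)=\pm(d\,d^jv,\ d^jv)=0.$$

*Step 2: $V$ is an orthogonal sum of nondegenerate spaces $X_i\oplus Y_i$, where $X_i$ and $Y_i$ are as in Step 1.*

The primary components of $z$ are mutually orthogonal submodules. So we may assume that the minimal polynomial of $z$ is a power of an irreducible polynomial $\pi$. Put $t=c$ if $\pi\in\{x,x-1\}$, and $t=\pi(z)$ otherwise.

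By (5.1), in the first case $\pi(z)$ is a unit multiple of $c^2$, and in the second case $c$ is a unit. In both cases $t$ is nilpotent. Also, for homogeneous $v$, every nonzero homogeneous element of $Rv$ is a unit of $R$ times some $t^jv$.

Let $l$ be minimal with $t^l=0$. Choose homogeneous $v,v'$ with $(t^{l-1}v,v')\ne0$, and put $X=Rv$ and $Y=Rv'$. Every nonzero submodule of $X$ contains a nonzero homogeneous vector, and hence contains $t^{l-1}v$. Therefore $X\cap Y^\perp=0$. The adjoint of $t$ is $\pm t$, so likewise $Y\cap X^\perp=0$.

Since $X$ and $Y$ are totally singular, their sum is direct and nondegenerate. Continue by induction in its orthogonal complement.

*Step 3: balancing the dimensions.*

For a submodule $X$ put
$$\partial X=\bigl(\dim(X\cap E)-\dim(X\cap F),\ \ \dim(X\cap E')-\dim(X\cap F')\bigr).$$
By duality, $\partial Y_i=-\partial X_i$. If $c$ is invertible on $X_i$, then $\partial X_i=0$ by (5.1). Otherwise $c$ is nilpotent on $X_i$, and the nonzero quotients $c^jX_i/c^{j+1}X_i$ are one-dimensional. By (5.1), each of $p$ and $p'$ acts on these quotients alternately as 0 and 1. Thus
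$$\partial X_i\in\{(0,0),\ \pm(1,1),\ \pm(1,-1)\}.$$

Put $W=\bigoplus X_i$ and $W'=\bigoplus Y_i$. After interchanging $X_i$ and $Y_i$ for suitable $i$, we have
$$\partial W=\alpha(1,1)+\beta(1,-1)\qquad\text{with }\alpha,\beta\in\{0,1\}.$$
Then $\beta=\dim(W\cap E)-\dim(W\cap E')$. This is even, because $E$ and $E'$ are in the same family. So $\beta=0$, and both dimensions equal $(n+\alpha)/2=\lceil n/2\rceil$. ∎

**Proposition 5.2.** *Let $a=\lceil n/2\rceil$ and $K=K(\langle e_1,\dots,e_a\rangle,\langle e_{a+1},\dots,e_n\rangle)$. Then $\mathrm{Spin}(E\oplus F)=HKH$.*

*Proof.* Let $\sigma_0$ be the opposite pair defining $K$, and let $M$ be its stabilizer. The $p$-invariant opposite pairs are exactly the pairs (2.1), and $H$ is transitive on those with $\dim A=a$.

Given $g$, apply Proposition 5.1 to $(gE,gF)$, obtaining a pair $\sigma$. Then $\sigma=h\sigma_0$ and $g^{-1}\sigma=h'\sigma_0$ for some $h,h'\in H$. Thus $h^{-1}gh'\in M$, and the group equals $HMH$.

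The Levi subgroup $M$ equals $KT$, where $T$ is the standard split maximal torus. The root $\alpha=\varepsilon_1-\varepsilon_n$, together with a suitable base of the root system of $K$, forms a base of $D_n$. The group is simply connected, so $T$ is generated by the corresponding coroot subgroups. Hence $M=K\,\alpha^\vee(k^\times)$. Since $\alpha$ is a root of $H$, we get $M\subseteq KH$. ∎

*Proof of Theorem 3 for $D_n$.* Write $\sigma_0=(W,W')$. If $n\not\equiv2\pmod4$, then $a$ or $n-a$ is even, so $W'$ or $W$ is in the family of $E$. Thus $K$ is conjugate to $H$. By Proposition 5.2 and Lemma 2.1(2), $\gamma(G,H)=3$.

Now let $n\equiv2\pmod4$, so that $a\ge3$. For $i=1,2$ let $S_i\cong\mathrm{SL}_{n-1}(k)$ be the subgroup of $K$ fixing $e_i$ and $f_i$. Exchanging $e_i$ and $f_i$ in $(W,W')$ changes the family of $W$, so $S_i$ lies in a conjugate of $H$.

Let $\kappa\in K$. Since $2(a-1)>a$, there are $e\in\langle e_1,\dots,e_a\rangle$ and $f\in\langle f_1,\dots,f_a\rangle$ with
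$$(\kappa e,f_1)=0,\qquad(e_1,\kappa f)=0,\qquad(e,f)=1.$$
Choose $h\in H_a\le H\cap K$ sending $e_2,f_2$ to $e,f$. Choose $s\in S_1$ sending $e_2,f_2$ to $\kappa e,\kappa f$. Then $s^{-1}\kappa h\in S_2$. Hence $K\subseteq S_1S_2H$, and $G=HS_1S_2H$. ∎

## 6. Types $C_n$ and ${}^2A_{2n-1}$

In type $C_n$ we assume $\operatorname{char}k\ne2$. Characteristic 2 is covered as type $B_n$ in Section 7.

Rescale a unitary form to be skew-Hermitian. Write $X^*$ for the conjugate transpose, which in the symplectic case is just the transpose. In the basis $e_1,\dots,e_n,f_1,\dots,f_n$ put
$$u(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\qquad U=\{u(X):X=X^*\},\qquad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad U^-=wUw^{-1}.$$

For subspaces $A,B$ of $E=k^n$, let $A\circ B$ be the additive span of the matrices $ab^*+ba^*$ with $a\in A$ and $b\in B$. This operation is symmetric and distributes over sums of subspaces. The set $E\circ E$ consists of all $X$ with $X=X^*$. If $E=A\oplus B$, then (2.1) shows that $u(A\circ B)\le K(A,B)$.

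Let $\mathcal K$ be the set of subgroups $K(A,B)$ with $|\dim A-\dim B|\le1$. It is a single $H$-conjugacy class, and it is stable under conjugation by $w$. Put $r=2$ if $G$ is unitary and $n$ is even, and $r=3$ otherwise.

**Lemma 6.1.** *Each of $U$ and $U^-$ lies in a product of $r$ members of $\mathcal K$, and the first member may be prescribed.*

*Proof.* By conjugating with $H$ and $w$, it suffices to find $r$ decompositions $E=A_i\oplus B_i$ with $|\dim A_i-\dim B_i|\le1$ such that $\Sigma=\sum_iA_i\circ B_i$ equals $E\circ E$.

Write $E=A\oplus B\oplus C$, where $A=\langle a_1,\dots,a_t\rangle$, $B=\langle b_1,\dots,b_t\rangle$ and $\dim C=n-2t\in\{0,3\}$. Put $D=\langle a_i+b_i:i\le t\rangle$.

Suppose $r=2$, so that $C=0$. Choose $\omega\in k$ with $\omega\ne\bar\omega$, and take the decompositions $(A,B)$ and $(D,\langle a_i+\omega b_i:i\le t\rangle)$. The first supplies all matrices with zero diagonal blocks. The second supplies matrices with diagonal blocks
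$$(Y+Y^*,\ \bar\omega Y+\omega Y^*),\qquad Y\in M_t(k).$$
This map from $M_t(k)$ to pairs of Hermitian matrices is injective. Comparing dimensions over the fixed field of the involution shows that it is surjective.

Suppose $r=3$. If $C$ has basis $c_1,c_2,c_3$, put $\ell_i=\langle c_i\rangle$ and $\Pi_i=\langle c_{i+1},c_i+c_{i+2}\rangle$, with indices modulo 3. If $C=0$, put $\ell_i=\Pi_i=0$. Take the decompositions
$$(A+\ell_1,\ B+\Pi_1),\qquad(A+\ell_2,\ D+\Pi_2),\qquad(D+\ell_3,\ B+\Pi_3).$$
Then $\Sigma$ contains each of the following.

* $A\circ E$, because $B+D+\Pi_1+\Pi_2=E$.
* $B\circ B$ and $B\circ\ell_2$, because $B\le A+D$.
* $B\circ\ell_1$ and $B\circ\ell_3$, and hence $B\circ C$.
* Every $\ell_i\circ\ell_{i+1}$, and hence every $\ell_i\circ(\Pi_i+\ell_{i+2})=\ell_i\circ C$.

Therefore $\Sigma=E\circ E$. ∎

The next lemma is a variant of the block Gauss decomposition (compare [TW, Lemma 4.1]) in which the determinant is controlled.

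**Lemma 6.2.** *For $K\in\mathcal K$ we have $G=KUU^-UH$.*

*Proof.* Let $g\in G$ have first block column $\binom PR$. The group $K$ does not stabilize $E$. After multiplying $g$ on the left by an element of $K$, we may therefore assume $R\ne0$.

Choose $l,l'\in\mathrm{GL}_n(k)$ with $(l^*)^{-1}Rl'=\operatorname{diag}(1_s,0)$, where $s\ge1$. The matrix $R^*P$ is Hermitian and $\binom PR$ has rank $n$, so
$$lPl'=\begin{pmatrix}P_1&0\\P_3&P_4\end{pmatrix}$$
with $P_1=P_1^*$ and $P_4$ invertible.

For an $s\times s$ matrix $Y=Y^*$, define $X$ by $lXl^*=\operatorname{diag}(Y-P_1,0)$. The upper left block $P_Y=P+XR$ of $u(X)g$ has determinant $\lambda\det Y$, where $\lambda\ne0$ does not depend on $Y$. For invertible $Y$, block elimination gives
$$u(X)g\in U^-U\operatorname{diag}\bigl(P_Y,(P_Y^*)^{-1}\bigr).$$
Taking $Y=1$ and using $\det g=1$ shows that $\lambda=\bar\lambda$. We may therefore take $Y=\operatorname{diag}(\lambda^{-1},1,\dots,1)$. Then $\det P_Y=1$, and $u(X)g\in U^-UH$. ∎

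Now apply Lemma 6.1 to the three unipotent factors in Lemma 6.2. Start the first product with $K$, and start each later product with the last member of the preceding one. (Merging adjacent factors in this way is also used in [SS].) This gives
$$\gamma(G,H)\le1+3(r-1)+1=3r-1,$$
which is 5 or 8, as stated in Theorem 3.

## 7. The remaining types

We reduce to the preceding cases by passing to vector stabilizers. We use two standard facts, valid in all characteristics.

* The stabilizer in $\mathrm{Spin}_{2n+2}$ of a nonsingular vector orthogonal to $E\oplus F$ is the group of type $B_n$.
* If $(E\oplus F)^\perp$ is nondegenerate, its pointwise stabilizer is $\mathrm{Spin}(E\oplus F)$ or $\mathrm{SU}(E\oplus F)$, as appropriate.

In this section unitary forms are Hermitian and linear in the first variable.

**Lemma 7.1.** *Let $n\ge3$, and let $G$ have type ${}^2A_{2n}$, ${}^2D_{n+1}$, or $B_n$ with $\operatorname{char}k\neq2$. For $0\ne v\in V_0$ there is a conjugate $K$ of $H$ with $G=HKG_v$.*

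*Proof.* We must choose $K$ so that every $H$-orbit in $Gv$ meets $Kv$.

*Orthogonal case.* Choose $Z\le\langle e_1,f_1,e_2,f_2\rangle$ isometric to $V_0$. This is possible because $V_0\perp(-V_0)$ is hyperbolic. By Witt cancellation, $Z^\perp=W\oplus W'$ for an opposite pair $(W,W')$. Put $K=\mathrm{SL}(W,W')$. Then
$$Kv=\{x\in Z^\perp:\varphi(x)=\varphi(v)\}.$$
Since $V_0\le Z^\perp$, it suffices to show that every $H$-orbit on $E\oplus F$ meets $Z^\perp$.

Every orbit meets $\langle e_3,f_3\rangle$, except the orbit of singular vectors outside $E\cup F$. That orbit contains $z'+e_3-\varphi(z')f_3$, where $z'$ is a nonsingular vector of $Z^\perp\cap\langle e_1,f_1,e_2,f_2\rangle$.

*Unitary case.* Write $\langle e_1,f_1\rangle=\langle z\rangle\perp\langle z'\rangle$ with $(z,z)=(v,v)$. Then $\langle v,z'\rangle$ has a hyperbolic basis $e_0,f_0$. Put $K=\mathrm{SL}(W,W')$, where
$$W=\langle e_0,e_2,f_3,e_4,\dots,e_n\rangle,\qquad W'=\langle f_0,f_2,e_3,f_4,\dots,f_n\rangle.$$
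For $x=w+w'\in W\oplus W'$ put $\beta(x)=(w,w')$. The trace of $\beta(x)$ is $(x,x)$. Hence $\beta(v)\ne0$, and
$$Kv=\{x\in W\oplus W':\beta(x)=\beta(v)\}.$$

Let $e+f+\tau v\in Gv$. The scalars $\alpha=(e,f)$ and $\alpha'=(1-\tau\bar\tau)\beta(v)$ both have trace $(1-\tau\bar\tau)(v,v)$. It suffices to move $e+f$ by $H$ to a vector of $\langle e_2,e_3,f_2,f_3\rangle$ on which $\beta$ takes the value $\alpha'$.

If $\alpha=0$, then $\tau\bar\tau=1$ and $\alpha'=0$. In this case move $e+f$ into $\langle e_2,f_3\rangle\le W$.

If $\alpha\ne0$, write the trace-zero element $\alpha'-\alpha$ as $\bar\xi-\xi$. Move $e+f$ to $e_2+e_3+f'$, where $f'\in\langle f_2,f_3\rangle$ satisfies $(e_2,f')=\alpha-\xi$ and $(e_3,f')=\xi$. The value of $\beta$ on this vector is $\alpha-\xi+\bar\xi=\alpha'$. ∎

**Lemma 7.2.** *In type $B_n$, for all $n\ge2$ and in every characteristic, $\gamma(G,H)\le7$. In type ${}^2A_4$, $\gamma(G,H)\le10$.*

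*Proof.* In type ${}^2A_4$, let $v=z$ span $V_0$.

In type $B_n$, realize $G$ as the stabilizer of a nonsingular vector $v_1\in\Pi$ in $\mathrm{Spin}((E\oplus F)\perp\Pi)$, where $\Pi$ is a hyperbolic plane. Thus $V=v_1^\perp$. Let $z$ span $\Pi\cap v_1^\perp$, and choose $v\in\Pi\setminus\langle v_1\rangle$.

In both cases $G_v$ is the group of $E\oplus F$. No vector of $Gv$ is orthogonal to all of $V$. Every $x\in Gv$ has the form
$$x=v+e+f+\tau z\qquad(e\in E,\ f\in F,\ \tau\in k).$$
The group $G$ contains root elements $y,y'$ (Eichler transformations) that fix $e_2$ and satisfy, for all vectors $x$,
$$yx\equiv x+(x,e_1)z\pmod{\langle e_1\rangle},\qquad y'x\equiv x+(x,f_1)z\pmod{\langle f_1\rangle}.$$

Let $K=K(\langle e_1\rangle,\langle e_2,\dots,e_n\rangle)=\mathrm{SL}(W,W')$. The $K$-submodule generated by $y'E$ contains $e_2$, and hence contains $W'$, including $f_1$. It therefore contains $e_1+z$, and so contains $W$ and $z$. Thus it equals $V$. Putting $K_0=y'^{-1}Ky'$, we conclude that the $K_0$-translates of $E$ span $V$.

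We now move an arbitrary $x\in Gv$ to $v+f_1$.

1. Since $x$ is not orthogonal to $V$, an element of $K_0$ makes $f\ne0$.
2. An element of $H$ makes $(f,e_1)=-\tau$. Applying $y$ gives a vector $v+e+f$ with $f\ne0$. This vector has the same norm as $v$, so $e+f$ is singular.
3. An element of $H$ makes $f=f_1$. In type $B_n$ we then have $(e,f_1)=0$, and the same element can be chosen to make $e\in\langle e_2\rangle$.
4. An element of a fixed subgroup $Y\le G_v$ sends $e+f_1$ to $f_1$. In type $B_n$ take $Y=X_{\varepsilon_1+\varepsilon_2}\le K$. In type ${}^2A_4$ take the subgroup $U$ of $G_v$ from Section 6, which lies in a product of two conjugates of $H$ by Lemma 6.1.

Choosing $g_0\in G$ with $g_0v=v+f_1$, we obtain
$$G=K_0\,H\,y^{-1}H\,Y\,g_0\,G_v.$$

In type $B_n$, all three factors in Proposition 5.2 are conjugate to $H$ in $G$. So Lemma 2.1(1) gives $\gamma(G,H)\le3+1+3=7$. In type ${}^2A_4$, Section 6 gives $\gamma(G_v,H)\le5$, and so $\gamma(G,H)\le3+2+5=10$. ∎

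*Completion of the proof of Theorem 3.*

* **Type $B_n$.** Lemma 7.2 gives 7. If $n\ge3$ and $\operatorname{char}k\ne2$, Lemma 7.1 and Proposition 5.2 give $2+3=5$.
* **Type ${}^2D_{n+1}$.** Lemma 7.1 adds 2 to the bounds for $B_n$, giving 9 and 7.
* **Type ${}^2A_{2n}$.** For $n\ge3$, Lemma 7.1 adds 2 to the bounds for ${}^2A_{2n-1}$, giving 10 and 7. The case $n=2$ is Lemma 7.2. ∎

## References

[CGLMS] J. Cannon, M. Garonzi, D. Levy, A. Maróti, I. I. Simion, *Groups equal to a product of three conjugate subgroups*, arXiv:1501.05676.

[GLMS] M. Garonzi, D. Levy, A. Maróti, I. I. Simion, *Factorizations of finite groups by conjugate subgroups which are solvable or nilpotent*, arXiv:1501.05678.

[GLPS] N. Gill, N. Lifshitz, L. Pyber, E. Szabó, *Initiating the proof of the Liebeck–Nikolov–Shalev conjecture*, arXiv:2408.07800.

[GLT] R. M. Guralnick, M. Larsen, P. H. Tiep, *Character levels and character bounds for finite classical groups*, Invent. Math. 235 (2024). Quoted from arXiv:1904.08070, titled *Character levels and character bounds. II*.

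[Ha] P. R. Halmos, *Two subspaces*, Trans. Amer. Math. Soc. 144 (1969), 381–389.

[Li] N. Lifshitz, *Completing the proof of the Liebeck–Nikolov–Shalev conjecture*, arXiv:2408.10127.

[LS] M. W. Liebeck, A. Shalev, *Character degrees and random walks in finite groups of Lie type*, Proc. London Math. Soc. 90 (2005), 61–86.

[LuS] A. Lubotzky, Y. Shomroni, *Expansion in powers of simple groups of Lie type*, arXiv:2611.21492.

[N] N. Nikolov, *A product decomposition for the classical quasisimple groups*, J. Group Theory 10 (2007), 43–53; arXiv:math/0510173.

[Sk] S. V. Skresanov, *Random unipotent Sylow subgroups of groups of Lie type of bounded rank*, arXiv:2501.15772.

[SS] S. Sinchuk, A. Smolensky, *Decompositions of congruence subgroups of Chevalley groups*, arXiv:1511.02906.

[TW] A. Thom, J. Wilson, *Some geometric properties of metric ultraproducts of finite simple groups*, arXiv:1606.03863.

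[VSS] N. A. Vavilov, A. V. Smolensky, B. Sury, *Unitriangular factorizations of Chevalley groups*, J. Math. Sci. 183 (2012).
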